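\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1.}}

\begin{document}
\title{Multiple Quantum Hypothesis Testing:\\
the Optimal Union Bound and Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We merge binary tests between $r$ hypotheses into one explicit measurement, whose errors are bounded as operators by $4(1-1/r)$ times the sums of the squared binary errors. The constant is optimal for every $r$. This gives a sharp bound on the error probability for $r$ normal states on an arbitrary $W^\ast$-algebra, and multiple Chernoff and Hoeffding bounds without differentiability assumptions. For $n$ copies of $r$ distinct faithful states we show that the optimal error probability equals the sum of the binary ones up to an exponentially small relative error, and we compute the prefactor of the multiple Chernoff bound in the non-lattice case. The results apply to the discrimination of $r$ instants in the evolution of a quantum dynamical system.

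\section{Introduction}

Jak\v si\'c, Ogata, Pillet and Seiringer \cite{JOPS} carried the quantum Chernoff bound of \cite{ACM,NS}, the Hoeffding bound and Stein's lemma over to $W^\ast$-algebras, and tied them to the full counting statistics of entropy flow. Their theory rests on two estimates for the minimal error probability $D(\nu,\omega)$ in testing two faithful normal functionals,
\begin{equation}\label{jops}
H(\nu,\omega):=\int\frac{\d\mu_{\nu|\omega}(x)}{1+\e^x}\le D(\nu,\omega)\le\int\e^{-sx}\d\mu_{\nu|\omega}(x),\qquad s\in[0,1].
\end{equation}
Here $\mu_{\nu|\omega}$ is the spectral measure of $-\log\Delta_{\nu|\omega}$ in the vector representative of $\omega$. See \cite[Theorem 6.1]{JOPS}, and \cite{Og} for the first proof of the upper bound. These estimates determine exponential rates when the limiting R\'enyi entropy is differentiable. They do not determine prefactors, and the case of more than two hypotheses was left aside in \cite{JOPS}.

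Much has been learned since about density matrices. Let $D$ be the minimal error for $r$ hypotheses, and let $D_{ij}$, $H_{ij}$ be the two quantities above for the pair $\{i,j\}$. Li \cite{Li} proved the multiple Chernoff bound in finite dimension. Cheng and Liu \cite{CL} proved $D\le 8\sum_{i<j}D_{ij}$ for trace class operators, which settled a conjecture of Audenaert and Mosonyi \cite{AM}. They also showed that $D\le2H$ for $r=2$, and found the i.i.d.\ asymptotics of $D$ up to a bounded factor. Lee and Lami \cite{LL} obtained a sharp form of the reduction to binary errors. Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NB} found the exact i.i.d.\ prefactor for two non-commuting matrices.

We start from an inequality in which no state appears. One should think of $Z_{ij}$ as the event that $i$ loses a binary test against $j$.

\begin{theorem}\label{union}
Let $\fM$ be a unital $C^\ast$-algebra and $r\ge2$. Let $Z_{ij}\in\fM$, $1\le i\ne j\le r$, satisfy $Z_{ij}+Z_{ji}^\ast=1$, and set $S_i=\sum_{j\ne i}Z_{ij}Z_{ij}^\ast$. There are positive $M_1,\dots,M_r\in\fM$ with $\sum_iM_i=1$ and
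\begin{equation}\label{main}
1-M_i\le4\Big(1-\frac1r\Big)S_i,\qquad i=1,\dots,r.
\end{equation}
For every $r$ the constant is the best possible, even for matrices $0\le Z_{ij}\le1$.
\end{theorem}

\begin{proof}
Put $a=1/(r-1)$ and $c=1+a$, so that $1/c=1-1/r$ and $c/r=a$. Let $\fM$ act faithfully and unitally on a Hilbert space $\cH$. We write $\la\cdot,\cdot\ra$ for the \emph{real part} of the inner product of $\cH$ and of its direct sums. For any vectors $x_1,\dots,x_r$ the hypothesis gives
\begin{equation}\label{accr}
2\sum_{j\ne k}\la x_j,Z_{jk}x_k\ra=\Big\|\sum_jx_j\Big\|^2-\sum_j\|x_j\|^2 .
\end{equation}
Hence the $r\times r$ matrix with diagonal entries $1+2S_j$ and off-diagonal entries $Z_{jk}$ has real part $\ge1/2$, and is invertible over $\fM$. Define $U_1,\dots,U_r\in\fM$ by
\begin{equation}\label{system}
(1+2S_j)U_j+\sum_{k\ne j}Z_{jk}U_k=1,\qquad j=1,\dots,r,
\end{equation}
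and set
\[
R=1-\sum_jU_j,\qquad M_j=U_j^\ast(1+4S_j)U_j+\frac1rR^\ast R .
\]
Fix $f\in\cH$, and let $u_j=U_jf$ and $\ell=\|Rf\|^2$. Apply \eqref{system} to $f$, pair with $u_j$, sum over $j$ and use \eqref{accr}. The result is
\[
\sum_j\la u_j,(1+4S_j)u_j\ra+\ell=\|f\|^2 ,
\]
so $\sum_jM_j=1$.

It suffices to prove \eqref{main} for $i=1$. We have $\la f,(1-M_1)f\ra=e-\ell/r$, where
\begin{equation}\label{edef}
e=\|f\|^2-\la u_1,(1+4S_1)u_1\ra=\sum_{j\ge2}\la u_j,(1+4S_j)u_j\ra+\ell .
\end{equation}
Put $v_1=u_1-f$ and $v_j=u_j$ for $j\ge2$, so that $\|\sum_jv_j\|^2=\ell$. In $\cH^{r-1}$ consider the vectors
\[
u=(u_j)_{j\ge2},\qquad y=(2Z_{1j}^\ast u_1)_{j\ge2},\qquad q=(-2Z_{1j}^\ast v_1)_{j\ge2}.
\]
Then $\|y+q\|^2=4\la f,S_1f\ra$. The first equation of \eqref{system} reads $v_1=-\sum_{j\ge2}Z_{1j}(u_j+y_j)$. Pairing it with $v_1$ and with $u_1$ gives
\begin{equation}\label{pair}
2\|v_1\|^2=\la q,u+y\ra,\qquad
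e=\|v_1\|^2-2\la u_1,v_1\ra-\|y\|^2=\|v_1\|^2+\la y,u\ra .
\end{equation}
Let $\Gamma=\|q\|^2+e-c\|u\|^2-a\|v_1\|^2$. By \eqref{accr} and \eqref{edef},
\[
\sum_{j\ne k}\|2Z_{jk}^\ast v_j+av_k\|^2
=4\sum_j\la v_j,S_jv_j\ra+2a\ell-a\sum_j\|v_j\|^2=\Gamma-(1-2a)\ell .
\]
Keeping only the terms with $j=1$ we get $\Gamma\ge\|au-q\|^2+(1-2a)\ell$. On the other hand, \eqref{pair} gives $(1+c)e-a\|v_1\|^2=(1+c)\la y,u\ra+\la q,u+y\ra$, and therefore
\[
\|y+q\|^2-ce=\Gamma+\la u-y,\,cu-y-q\ra .
\]
With $\alpha=u-y$ and $\beta=au-q$, the right hand side is at least
\[
\|\beta\|^2+\la\alpha,\alpha+\beta\ra+(1-2a)\ell\ge(1-2a)\ell .
\]
Hence $c\la f,(1-M_1)f\ra=ce-a\ell\le\|y+q\|^2-(1-a)\ell\le4\la f,S_1f\ra$, which is \eqref{main}.

To prove optimality, take the regular simplex: unit vectors $f_1,\dots,f_r\in\mathbb C^{r-1}$ with $(f_i|f_j)=-a$ for $i\ne j$. Let $T_i$ be the projection on $f_i$ and $Z_{ij}=(1+T_j-T_i)/2$. Then $Z_{ij}f_i=-af_j/2$, so $\sum_i(f_i|S_if_i)=c/4$. For any positive $M_i$ with sum $1$,
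\begin{equation}\label{simplex}
\sum_i(f_i|(1-M_i)f_i)\ge r-\sum_i\operatorname{Tr}M_i=1 .
\end{equation}
So no constant below $4/c$ is possible.
\end{proof}

Inequality \eqref{main} is a relative of the Hayashi--Nagaoka inequality \cite{HN} and of Gao's union bound for sequential measurements \cite{Ga}, which is the tool used in \cite{CL}. It has the following consequence for normal functionals on any $W^\ast$-algebra:
\begin{equation}\label{intro}
\max_{i<j}H_{ij}\le D\le4\Big(1-\frac1r\Big)\sum_{i<j}H_{ij}.
\end{equation}
The upper bound is attained for every $r$. For $r=2$ and trace class operators it is the bound of \cite{CL}. Since $H_{ij}\le D_{ij}$, it implies $D\le4\sum D_{ij}$, where $4$ is the best constant valid for all $r$. In view of \cite{LL}, with which we have not made a detailed comparison, we claim no priority for that last statement or for the use of the simplex.

Our second main result, Theorem \ref{iid}, says that for $n$ copies of $r$ distinct faithful normal states the constant disappears:
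\[
D=\big(1+O(\e^{-\delta n})\big)\sum_{i<j}D_{ij}.
\]
No assumption is made on the algebra or on which pairs commute. Each $D_{ij}$ is given to the same accuracy by an integral against the modular spectral measure. To our knowledge, Theorem \ref{union}, the dependence on $r$ in \eqref{intro}, and the exact asymptotics for $r\ge3$ are new already for matrices.

Section \ref{sec-prelim} collects the algebraic tools. Section \ref{sec-test} contains \eqref{intro}, an estimate of $D-\sum H_{ij}$, and the resulting Chernoff and Hoeffding bounds. Section \ref{sec-iid} treats i.i.d.\ states, and Section \ref{sec-time} returns to the arrow of time.

\section{Algebraic preliminaries}\label{sec-prelim}

\subsection{Modular structure}

Let $(\fM,\cH,J,\cH^+)$ be a $W^\ast$-algebra in standard form. For $\nu,\omega\in\fM_\ast^+$, not necessarily faithful, $\Omega_\omega\in\cH^+$ is the vector representative of $\omega$, $\mathrm s_\omega$ is its support, and $\Delta_{\nu|\omega}$ is the relative modular operator. The space $\fM\Omega_\omega+(\fM\Omega_\omega)^\perp$ is a core for $\Delta_{\nu|\omega}^{1/2}$, and
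\begin{equation}\label{core}
J\Delta_{\nu|\omega}^{1/2}(x\Omega_\omega+\Theta)=\mathrm s_\omega x^\ast\Omega_\nu,\qquad x\in\fM,\quad\Theta\perp\fM\Omega_\omega .
\end{equation}

We realize the standard form in the Haagerup spaces $L^p(\fM)$ \cite{Te,Hi}. Thus $\cH=L^2(\fM)$, $\cH^+$ is its positive cone, and $J$ is the adjoint. If $A,B\in L^1(\fM)$ are the densities of $\nu,\omega$, then $\nu(x)=\tr Ax$, $\Omega_\nu=A^{1/2}$, and $\Delta_{\nu|\omega}^{s/2}\Omega_\omega=A^{s/2}B^{(1-s)/2}$ for $0<s<1$. We often identify a functional with its density. For matrices, $\tr$ is the usual trace and $\|\cdot\|_p$ is the Schatten norm. Besides H\"older's inequality we use three known results.

\begin{enumerate}
\item[(F1)] (Araki--Lieb--Thirring inequality \cite{Ko}.) If $A\in L^1(\fM)$ and $b\in\fM$ are positive and $0<\alpha\le1/2$, then $\|A^\alpha b^\alpha\|_{1/\alpha}\le(\tr Ab)^\alpha$.
\item[(F2)] (Sakai \cite[1.24.4]{Sa}.) If $0\le\nu\le r\omega$, there is $h\in\fM$ with $0\le h\le r$ and $\nu(x)=\frac12\omega(hx+xh)$ for all $x$.
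\item[(F3)] (Pedersen--Takesaki \cite{PT}.) Let $\nu,\omega$ be faithful. The elements of $\fM$ commuting with $A$ form a $W^\ast$-algebra on which $\nu$ is a trace. If $A$ and $B$ commute, then $B=kA$ for a unique positive non-singular $k$ affiliated with this algebra. Bounded functions of $k$ commute with $A$ and $B$, and $\mu_{\nu|\omega}$ is the law of $\log k$ under $\omega$.
\end{enumerate}

\subsection{Two overlaps}

For $\nu,\omega\in\fM_\ast^+$ and $0<s<1$ set
\[
H(\nu,\omega)=\big(\Omega_\omega\big|\Delta_{\nu|\omega}(1+\Delta_{\nu|\omega})^{-1}\Omega_\omega\big),\qquad
Q_s(\nu,\omega)=\|A^{s/4}B^{(1-s)/4}\|_4^4 .
\]
The first definition agrees with \eqref{jops}. The second quantity is the case $z=2$ of the $\alpha$-$z$ quasi-entropies \cite{AD}. Its role as a remainder in binary testing was found in \cite{NB}.

\begin{lemma}\label{overlap}
\begin{enumerate}
\item[\rm(1)] With $Z$ and $x$ ranging over $\fM$,
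\begin{align*}
H(\nu,\omega)&=\inf_Z\big[\nu(ZZ^\ast)+\omega((1-Z)^\ast(1-Z))\big]\\
&=\sup_x\big[2\operatorname{Re}(\Omega_\nu|x\Omega_\omega)-\nu(xx^\ast)-\omega(x^\ast x)\big].
\end{align*}
In particular, $H$ is symmetric and increasing in each argument. Moreover, $H(\nu,\omega)\le\tr A^sB^{1-s}$.
\item[\rm(2)] $Q_s$ is multiplicative under tensor products, $Q_s(\nu,\omega)=Q_{1-s}(\omega,\nu)$, and $Q_s(\nu,\omega)\le\tr A^sB^{1-s}$, with equality only if $A$ and $B$ commute.
\item[\rm(3)] If a projection $b\in\fM$ commutes with $A$, then
\[
H(A,B)\le H(bA,B)+\nu(1-b)^{1/2}Q_s(A,B)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Delta=\Delta_{\nu|\omega}$ and $\Omega=\Omega_\omega$. By the spectral theorem,
\[
H=\inf_\eta\big[\|\Delta^{1/2}\eta\|^2+\|\Omega-\eta\|^2\big]
=\sup_\eta\big[2\operatorname{Re}(\Delta^{1/2}\Omega|\eta)-\|\Delta^{1/2}\eta\|^2-\|\eta\|^2\big],
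\]
where $\eta$ runs over any core of $\Delta^{1/2}$. Use the core in \eqref{core}. A non-zero $\Theta$ improves neither expression. In the two formulas to be proved, nothing is lost by assuming $Z=Z\mathrm s_\omega$ and $x=x\mathrm s_\omega$, and for such elements the expressions coincide with the ones above. The last claim follows from $t/(1+t)\le t^s$.

(2) Let $Y=\Delta^{s/2}\Omega=A^{s/2}B^{(1-s)/2}$. Then
\[
Q_s=\tr Y^2=(JY|Y)=\|Y\|^2-\tfrac12\|Y-Y^\ast\|^2,\qquad\|Y\|^2=\tr A^sB^{1-s}.
\]
Both $J$ and $\Delta$ factorize under tensor products. If $Y=Y^\ast$, then $A^{s/2}$ and $B^{(1-s)/2}$ commute in the algebra of measurable operators. So do their resolvents, and hence so do $A$ and $B$.

(3) Let $b'=1-b$. Splitting $x=bx+b'x$ in the supremum formula gives $H(A,B)\le H(bA,B)+H(b'A,B)$. By (1) and the Cauchy--Schwarz inequality,
\[
H(b'A,B)\le\tr b'A^{(1+s)/2}B^{(1-s)/2}
\le\|b'A^{1/2}\|_2\,\|A^{s/4}B^{(1-s)/2}A^{s/4}\|_2=\nu(b')^{1/2}Q_s^{1/2}.\qedhere
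\]
\end{proof}

\section{Multiple hypothesis testing in $W^\ast$-algebras}\label{sec-test}

\subsection{Bounds}

Let $\nu_1,\dots,\nu_r\in\fM_\ast^+$, the prior probabilities being absorbed in the functionals. A \emph{measurement} is a family of positive $M_1,\dots,M_r\in\fM$ with sum $1$, and
\[
D=D(\nu_1,\dots,\nu_r)=\inf_M\sum_i\nu_i(1-M_i).
\]
For $r=2$ the infimum is attained at a projection \cite[Theorem 6.1 (1)]{JOPS}, so this is the quantity in \eqref{jops}. We write $D_{ij}=D(\nu_i,\nu_j)$, $H_{ij}=H(\nu_i,\nu_j)$ and $m_{ij}=\nu_i(1)+\nu_j(1)$.

\begin{theorem}\label{bounds}
For non-zero $\nu_1,\dots,\nu_r\in\fM_\ast^+$,
\[
\max_{i<j}H_{ij}\le D\le4\Big(1-\frac1r\Big)\sum_{i<j}H_{ij}
\le4\Big(1-\frac1r\Big)\sum_{i<j}D_{ij}\Big(1-\frac{D_{ij}}{m_{ij}}\Big).
\]
For every $r$, the last two inequalities are equalities for the vector states of the regular simplex.
\end{theorem}

\begin{proof}
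Let $T$ be a projection with $\nu_i(T)+\nu_j(1-T)=D_{ij}$. Taking $Z=(1-\eta)T+\eta/2$ in Lemma \ref{overlap} (1) gives $H_{ij}\le(1-\eta)D_{ij}+\eta^2m_{ij}/4$. The choice $\eta=2D_{ij}/m_{ij}$ proves the last inequality, and also $H_{ij}\le D_{ij}$. The first inequality follows, since $M_i\le1-M_j$ implies $D_{ij}\le D$.

For $i<j$ choose any $Z_{ij}\in\fM$, and put $Z_{ji}=1-Z_{ij}^\ast$. By Theorem \ref{union},
\[
D\le4\Big(1-\frac1r\Big)\sum_{i<j}\big[\nu_i(Z_{ij}Z_{ij}^\ast)+\nu_j((1-Z_{ij})^\ast(1-Z_{ij}))\big].
\]
Minimizing over each $Z_{ij}$ gives the second inequality.

For the simplex, $D_{ij}=1-\sqrt{1-a^2}$ and $m_{ij}=2$, with $a=1/(r-1)$. The last member is then $1$, while $D\ge1$ by \eqref{simplex}.
\end{proof}

\rem{1} Theorem \ref{bounds} does not quite determine the best constant $c_r$ in the linear inequality $D\le c_r\sum D_{ij}$. It shows that
\[
2\Big(1-\frac1r\Big)\Big(1+\sqrt{1-(r-1)^{-2}}\Big)\le c_r\le4\Big(1-\frac1r\Big).
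\]
The two sides differ by a factor $1+O(r^{-2})$. We do not know whether the lower bound is the true value for $r\ge3$.

\subsection{The leading term}

Choose any $s_{ij}\in\,]0,1[$ for $i<j$, and set $Q_{ij}=Q_{s_{ij}}(\nu_i,\nu_j)$ and $H=\sum_{i<j}H_{ij}$.

\begin{theorem}\label{second}
For all $\nu_1,\dots,\nu_r\in\fM_\ast^+$,
\[
|D-H|\le6\sqrt H\,\Big(\sum_{i<j}Q_{ij}^{1/4}\Big)^2 .
\]
\end{theorem}

\rem{2} For two matrices the better estimate $0\le D-H\le Q_s/2$ is proved in \cite{NB}. Our argument is different and covers every $r$ and every $\fM$.

\medskip
The proof takes place in the algebra $\fN$ of $r\times r$ matrices over $\fM$, acting on $\cH^r$. Let $P_i\in\fN$ be the coordinate projections and $E(x)=\sum_iP_ixP_i$. With $\Omega_i=\Omega_{\nu_i}$ and $\Omega=(\Omega_1,\dots,\Omega_r)$, define
\[
\gamma(x)=(\Omega|x\Omega),\qquad\lambda(x)=\gamma(E(x))=\sum_i\nu_i(x_{ii}).
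\]
Since $x\le rE(x)$ for $x\ge0$, we have $\gamma\le r\lambda$. The density of $\gamma$ is the Gram matrix $(A_i^{1/2}A_j^{1/2})_{ij}$, and that of $\lambda$ is $\Lambda=\operatorname{diag}(A_i)$. Part (1) of the next lemma is a form of the duality of \cite{YKL}. Its use below is in the spirit of the fidelity bounds of \cite{FC,Ty}.

\begin{lemma}\label{gram}
Let $\kappa=2\sum_{i<j}Q_{ij}^{1/4}$.
\begin{enumerate}
\item[\rm(1)] $D=\sup\gamma(1-K^{-1})$, over positive invertible $K\in\fN$ with $E(K)\le1$.
\item[\rm(2)] $4H=\sup\,[2(\gamma-\lambda)(y)-\lambda(y^2)]$, over self-adjoint $y\in\fN$.
\item[\rm(3)] $|(\gamma-\lambda)(y)|\le\kappa\,\lambda(|y|^{4/3})^{3/4}$ for self-adjoint $y\in\fN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E(K)\le1$, then $\|K^{1/2}P_i\|\le1$, and so $P_i\le K^{-1}$. Given a measurement $M$, let $M_i'=JM_iJ$ act diagonally on $\cH^r$. These operators commute with $\fN$, whence
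\[
\gamma(K^{-1})=\sum_i(\Omega|M_i'K^{-1}\Omega)\ge\sum_i(\Omega|M_i'P_i\Omega)=\sum_i\nu_i(M_i).
\]
Thus $D\ge\gamma(1-K^{-1})$.

For the converse, consider on $r$-tuples of hermitian normal functionals the function
\[
p(\phi)=\inf\{\psi(1):\psi\in\fM_\ast\text{ hermitian},\ \psi\ge\phi_i\text{ for all }i\}.
\]
It is sublinear and $|p(\phi)|\le\sum\|\phi_i\|$. By the Hahn--Banach theorem there are self-adjoint $M_i\in\fM$ with $\sum\phi_i(M_i)\le p(\phi)$ for all $\phi$, and with equality at $\phi=\nu$. Testing on negative tuples and on constant tuples shows that $M$ is a measurement. Hence $p(\nu)\le\gamma(1)-D$.

Now let $\psi\ge\nu_i$ for all $i$. The map $x\Omega_\psi\mapsto x\Omega_i$ defines a contraction in $\fM'$. Conjugating it by $J$ gives a contraction $g_i\in\fM$ with $\Omega_i=g_i\Omega_\psi$. Let $g$ be the column $(g_i)$ and $K=(gg^\ast+\epsilon)/(1+\epsilon)$. Then $E(K)\le1$ and
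\[
\gamma(K^{-1})=(1+\epsilon)\,\psi\big(g^\ast(gg^\ast+\epsilon)^{-1}g\big)\le(1+\epsilon)\psi(1).
\]
Let $\epsilon\downarrow0$ and minimize over $\psi$.

(2) The expression to be maximized equals
\[
\sum_{i<j}\big[4\operatorname{Re}(\Omega_i|y_{ij}\Omega_j)-\nu_i(y_{ij}y_{ij}^\ast)-\nu_j(y_{ij}^\ast y_{ij})\big]-\sum_i\nu_i(y_{ii}^2).
\]
Apply Lemma \ref{overlap} (1) with $y_{ij}=2x$.

(3) Fix $i<j$ and $s=s_{ij}$. The numbers $\alpha=(2-s)/4$ and $\beta=(1+s)/4$ lie in $]0,1/2]$ and add up to $3/4$. Let $b=|y|^{4/3}$, so that $y=b^\alpha\operatorname{sign}(y)b^\beta$. H\"older's inequality and (F1), applied in $\fN$, give
\begin{align*}
|(\Omega_i|y_{ij}\Omega_j)|&=\big|\tr\big(A_j^{(1-s)/4}A_i^{s/4}\cdot A_i^\alpha y_{ij}A_j^\beta\big)\big|
\le Q_{ij}^{1/4}\,\|\Lambda^\alpha y\Lambda^\beta\|_{4/3}\\
&\le Q_{ij}^{1/4}\,\|\Lambda^\alpha b^\alpha\|_{1/\alpha}\|b^\beta\Lambda^\beta\|_{1/\beta}
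\le Q_{ij}^{1/4}\lambda(b)^{3/4}.
\end{align*}
It remains to note that $(\gamma-\lambda)(y)=2\operatorname{Re}\sum_{i<j}(\Omega_i|y_{ij}\Omega_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Suppose that a self-adjoint $X\in\fN$ satisfies $(\gamma-\lambda)(y)=\lambda(Xy)$ for $y=X$ and $y=X^3$. Parts (2) and (3) of Lemma \ref{gram} give $\lambda(X^2)\le4H$ and $\lambda(X^4)\le\kappa\lambda(X^4)^{3/4}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{moments}
\lambda(X^2)\le4H,\qquad\lambda(|X|^3)\le2\sqrt H\,\kappa^2 .
\end{equation}

\emph{Upper bound.} Let $K$ be as in Lemma \ref{gram} (1). Since $\gamma\le r\lambda$, the abelian $W^\ast$-algebra generated by $K$ contains an $X\ge-1$ such that $\gamma(y)=\lambda((1+X)y)$ for all $y$ in that algebra. So \eqref{moments} applies. Since $\lambda(1-K)\ge0$,
\[
\gamma(1-K^{-1})\le\lambda\big(2+X-(1+X)K^{-1}-K\big)\le\lambda\big((\sqrt{1+X}-1)^2\big).
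\]
For $x\ge-1$ one has $(\sqrt{1+x}-1)^2=x^2(1+\sqrt{1+x})^{-2}\le x^2/4+3|x|^3/4$. This is obvious for $x\ge0$, and on $[-1,0]$ it follows from the convexity of $(1+\sqrt{1+x})^{-2}$. Therefore $D\le H+\frac32\sqrt H\kappa^2$.

\emph{Lower bound.} Let $h$ be given by (F2) for the pair $\gamma\le r\lambda$, and put $X=\mathrm s_\lambda(h-1)\mathrm s_\lambda$. Then $X\ge-1$ and
\[
(\gamma-\lambda)(y)=\tfrac12\lambda(Xy+yX),\qquad y\in\fN,
\]
so \eqref{moments} applies again. The choice $y=E(X)$ gives $\lambda(E(X)^2)=0$. As $\mathrm s_\lambda$ is diagonal, it follows that $E(X)=0$. Also $2(\gamma-\lambda)(y)-\lambda(y^2)=\lambda(X^2)-\lambda((X-y)^2)$ for self-adjoint $y$, so $\lambda(X^2)=4H$ by Lemma \ref{gram} (2). We may take $K=1+X/2$ in Lemma \ref{gram} (1). Using $\lambda(X)=0$,
\[
D\ge\lambda\Big(\frac{(1+X)X}{2+X}\Big)=\lambda\Big(\frac{X^2}{4+2X}\Big)
\ge\frac{\lambda(X^2)}4-\frac{\lambda(X^3)}8\ge H-\frac14\sqrt H\kappa^2 .\qedhere
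\]
\end{proof}

\subsection{Chernoff and Hoeffding bounds}

For $t$ in an unbounded subset of $\mathbb R_+$, let $\nu_{1t},\dots,\nu_{rt}$ be faithful normal states on a $W^\ast$-algebra $\fM_t$, and let $w_t\to\infty$ be weights. We call $(\rho_1,\dots,\rho_r)$ \emph{achievable} if there are measurements $M_t$ with
\[
\limsup_{t\to\infty}\frac1{w_t}\log\nu_{it}(1-M_{it})\le-\rho_i,\qquad i=1,\dots,r.
\]

\begin{theorem}\label{rates}
\begin{enumerate}
\item[\rm(1)] The quantities $\log D(\nu_{1t},\dots,\nu_{rt})$ and $\max_{i<j}\log H(\nu_{it},\nu_{jt})$ differ by at most $\log(2(r-1)^2)$.
\item[\rm(2)] Suppose that, for all $i<j$, the law of $x/w_t$ under $\mu_{\nu_{it}|\nu_{jt}}$ obeys a large deviation principle with speed $w_t$ and good rate function $I_{ij}$. Then, with $x_+=\max(x,0)$,
\[
\lim_{t\to\infty}\frac1{w_t}\log D(\nu_{1t},\dots,\nu_{rt})=-\min_{i<j}\inf_x\,(I_{ij}(x)+x_+).
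\]
\item[\rm(3)] The vector $(\rho_1,\dots,\rho_r)$ is achievable if and only if each $(\rho_i,\rho_j)$ is achievable for the corresponding binary problem.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is contained in Theorem \ref{bounds}. Since $\frac12\e^{-x_+}\le(1+\e^x)^{-1}\le\e^{-x_+}$, (2) follows from (1) and Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. In (3), necessity follows by using the binary measurement $(M_{it},1-M_{it})$. For sufficiency, let $Z_{ij}$ be the effect which rejects $i$ in the binary measurement for $\{i,j\}$. Apply Theorem \ref{union} and use $Z_{ij}^2\le Z_{ij}$.
\end{proof}

\rem{3} The $I_{ij}$ need not be convex, and (1) and (3) require no hypothesis at all. If each pair satisfies Assumption (W1) of \cite{JOPS}, with limiting R\'enyi entropy $e_{ij}(s)$, then (1) and the binary Chernoff bound of that paper give the exponent $\max_{i<j}\inf_{s\in[0,1]}e_{ij}(s)$. Likewise, (3) reduces the Hoeffding problem for $r$ states to the binary one solved there.

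\section{Quantum i.i.d.\ states}\label{sec-iid}

Let $\nu_1,\dots,\nu_r$ be distinct faithful normal states on $\fM$, and let $p_1,\dots,p_r>0$. Write $\mu_{ij}=\mu_{\nu_i|\nu_j}$ and
\[
e_{ij}(s)=\log\int\e^{-sx}\d\mu_{ij}(x),\qquad s\in[0,1].
\]
Since $\nu_i\ne\nu_j$, the measure $\mu_{ij}$ is not a point mass. So $e_{ij}$ is strictly convex. It is continuous and vanishes at $0$ and $1$, hence it has a unique minimizer $s_{ij}\in\,]0,1[$, and $s_{ji}=1-s_{ij}$. Put
\[
\xi_{ij}=-e_{ij}(s_{ij})>0,\qquad\xi=\min_{i<j}\xi_{ij}.
\]
Let $\cC$ be the set of pairs $\{i,j\}$ whose densities commute, and $\cN$ the set of the remaining pairs. Define
\[
F_{ij}^{(n)}=\int f_{ij}(p_i\e^{-x},p_j)\,\d\mu_{ij}^{\ast n}(x),\qquad
f_{ij}(u,v)=\begin{cases}\min(u,v)&\text{if }\{i,j\}\in\cC,\\ uv/(u+v)&\text{if }\{i,j\}\in\cN.\end{cases}
\]

\begin{theorem}\label{iid}
Let $D^{(n)}=D(p_1\nu_1^{\otimes n},\dots,p_r\nu_r^{\otimes n})$.
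\begin{enumerate}
\item[\rm(1)] There is $\delta>0$ such that
\[
D^{(n)}=\big(1+O(\e^{-\delta n})\big)\sum_{i<j}F_{ij}^{(n)}
=\big(1+O(\e^{-\delta n})\big)\sum_{i<j}D(p_i\nu_i^{\otimes n},p_j\nu_j^{\otimes n}).
\]
\item[\rm(2)] Suppose that no $\mu_{ij}$ with $\xi_{ij}=\xi$ is concentrated on an arithmetic progression. Then
\[
\lim_{n\to\infty}\sqrt{2\pi n}\,\e^{n\xi}D^{(n)}
=\sum_{i<j:\ \xi_{ij}=\xi}\frac{\theta_{ij}\,p_i^{s_{ij}}p_j^{s_{ji}}}{\sqrt{e_{ij}''(s_{ij})}},
\]
where $\theta_{ij}=1/(s_{ij}s_{ji})$ on $\cC$ and $\theta_{ij}=\pi/\sin(\pi s_{ij})$ on $\cN$.
\end{enumerate}
\end{theorem}

\rem{1} For $r=2$, Part (2) is the theorem of Bahadur and Ranga Rao \cite{BR} in the commuting case, and it is the result of \cite{NB} for non-commuting matrices. For general $r$, \cite{CL} gives the order of magnitude of $D^{(n)}$.

\rem{2} Faithfulness cannot be dropped. For the classical states $\nu_i=(\delta_0+\delta_i)/2$ on $\{0,\dots,r\}$ with equal priors, the ratio of $D^{(n)}$ to the sum of the binary errors is $2/r$ for all $n$.

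\medskip
Let $Y_{ij}=\Delta_{\nu_i|\nu_j}^{s_{ij}/2}\Omega_{\nu_j}$, so that $\|Y_{ij}\|^2=\e^{-\xi_{ij}}$. For a commuting pair $Y_{ij}\in\cH^+$. We first show that two commuting pairs with a common member make their errors in different places.

\begin{lemma}\label{apart}
If $\{i,j\},\{i,l\}\in\cC$ and $j\ne l$, then $(Y_{ij}|Y_{il})<\e^{-\xi}$.
\end{lemma}

\begin{proof}
It suffices to show that $Y_{ij}\ne Y_{il}$. Write $\nu_j=k_j\nu_i$ and $\nu_l=k_l\nu_i$ as in (F3), and assume without loss of generality that $\theta=s_{ji}/s_{li}\le1$. Then $Y_{ij}=k_j^{s_{ji}/2}\Omega_{\nu_i}$, and similarly for $Y_{il}$. If these vectors are equal, then $k_l=k_j^\theta$, and
\[
1=\nu_l(1)=\nu_i(k_j^\theta)=\exp e_{ij}(1-\theta).
\]
Since $e_{ij}<0$ on $]0,1[$, this forces $\theta=1$. Thus $\nu_j=\nu_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Let $A_i$ now denote the density of $p_i\nu_i^{\otimes n}$, and let $C$ stand for constants independent of $n$. We call a sequence \emph{negligible} if it is $O(\e^{-n(\xi+\delta)})$ for some $\delta>0$. For each pair, $Q$ means $Q_{s_{ij}}$. We have $F_{ij}^{(n)}=H(A_i,A_j)$ on $\cN$ and $F_{ij}^{(n)}=\tr\min(A_i,A_j)$ on $\cC$. By Lemma \ref{overlap}, $H(A_i,A_j)\le C\e^{-n\xi}$ for all pairs, and $Q(A_i,A_j)$ is negligible on $\cN$.

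Suppose that $b_i$ are projections commuting with $A_i$, and put $B_i=b_iA_i$. Then
\begin{equation}\label{cut}
H(B_i,B_j)\le H(A_i,A_j),\qquad
Q(B_i,B_j)=\big\|b_iA_i^{s_{ij}/4}A_j^{s_{ji}/4}b_j\big\|_4^4\le Q(A_i,A_j).
\end{equation}
So Theorem \ref{second} yields the following principle:
\begin{itemize}
\item[$(\ast)$] If $Q(B_i,B_j)$ is negligible on $\cC$, then $D(B_1,\dots,B_r)-\sum_{i<j}H(B_i,B_j)$ is negligible.
\end{itemize}
For $\{i,j\}\in\cC$ write $A_j=k_{ij}A_i$ as in (F3). Below, unions, intersections and sums over $j$ at fixed $i$ run over those $j$ with $\{i,j\}\in\cC$.

\medskip
\emph{Upper bound.} For a commuting pair with $i<j$, let $T_{ij}$ be the spectral projection $\{k_{ij}\le1\}$ and $T_{ji}=1-T_{ij}$. Take $b_i=\bigwedge_jT_{ij}$. On $\cC$ we have $b_ib_j=0$, so that $H(B_i,B_j)=Q(B_i,B_j)=0$. The trace property in (F3) gives $\tr A_i(1-b_i)\le\sum_j\tr A_iT_{ji}$. Hence
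\[
D^{(n)}\le\sum_i\tr(A_i-B_i)+D(B_1,\dots,B_r)\le\sum_{\cC}F_{ij}^{(n)}+D(B_1,\dots,B_r).
\]
By $(\ast)$ and \eqref{cut}, $D^{(n)}\le\sum_{i<j}F_{ij}^{(n)}$ up to a negligible term.

\medskip
\emph{Lower bound.} Let $\epsilon>0$ be small. For $\{i,j\}\in\cC$ let $\Pi_{ij}=\Pi_{ji}$ be the spectral projection $\{|\log k_{ij}|\le\epsilon n\}$. Put
\[
G_i=\sum_j\Pi_{ij},\qquad b_i=1-\bigvee_j\Pi_{ij}.
\]
Then $b_i$ is the projection on the kernel of $G_i$, so $b_i+G_i\le1+(G_i-1)_+$. All these operators commute with $A_i$. Splitting the error of any measurement accordingly, we obtain
\begin{equation}\label{split}
D^{(n)}\ge D(B_1,\dots,B_r)+\sum_{\cC}\tr\Pi_{ij}\min(A_i,A_j)-\sum_i\tr A_i(G_i-1)_+ .
\end{equation}
Here we used $1-M_j\ge M_i$ for each commuting pair. We estimate the three terms in turn, beginning with the second.

(a) The probability measure $\d\hat\mu_{ij}=\e^{\xi_{ij}-s_{ij}x}\d\mu_{ij}$ has mean zero and finite exponential moments near the origin. By Cram\'er's bound, for $\{i,j\}\in\cC$,
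\[
\tr(1-\Pi_{ij})A_i^{s_{ij}}A_j^{s_{ji}}
=p_i^{s_{ij}}p_j^{s_{ji}}\e^{-n\xi_{ij}}\,\hat\mu_{ij}^{\ast n}\big(\{|x+\log(p_j/p_i)|>\epsilon n\}\big)
\]
is negligible. It dominates $F_{ij}^{(n)}-\tr\Pi_{ij}\min(A_i,A_j)$. Since $b_i\le1-\Pi_{ij}$, it also dominates $Q(B_i,B_j)$. Thus $(\ast)$ applies.

(b) In the natural cone, $0\le\Pi_{ij}A_i^{1/2}\le C\e^{\epsilon n/2}Y_{ij}^{\otimes n}$. The cone is self-dual, so
\begin{equation}\label{cone}
\tr A_i\Pi_{ij}\Pi_{il}\le C\e^{\epsilon n}(Y_{ij}|Y_{il})^n,\qquad
\tr A_i(1-b_i)\le\sum_j\tr A_i\Pi_{ij}\le C\e^{\epsilon n-n\xi}.
\end{equation}
Now $(G_i-1)_+\le(1-b_i)|G_i^2-G_i|$ and $G_i^2-G_i=\sum_{j\ne l}\Pi_{ij}\Pi_{il}$. The Cauchy--Schwarz inequality and the trace property give
\[
\tr A_i(G_i-1)_+\le\big(\tr A_i(1-b_i)\big)^{1/2}\sum_{j\ne l}\big(\tr A_i\Pi_{ij}\Pi_{il}\big)^{1/2}.
\]
By \eqref{cone} and Lemma \ref{apart}, this is negligible for small $\epsilon$.

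(c) For $\{i,j\}\in\cN$, apply Lemma \ref{overlap} (3) to each argument in turn. With \eqref{cut} and \eqref{cone} this gives
\[
H(A_i,A_j)-H(B_i,B_j)\le C\e^{(\epsilon n-n\xi)/2}Q(A_i,A_j)^{1/2},
\]
which is negligible for small $\epsilon$. By $(\ast)$, the first term of \eqref{split} is at least $\sum_{\cN}F_{ij}^{(n)}$ up to a negligible term.

\medskip
\emph{Conclusion.} We have shown that $D^{(n)}-\sum_{i<j}F_{ij}^{(n)}$ is negligible. Write
\[
F_{ij}^{(n)}=\e^{-n\xi_{ij}}\int g_{ij}\,\d\hat\mu_{ij}^{\ast n},\qquad g_{ij}(x)=\e^{s_{ij}x}f_{ij}(p_i\e^{-x},p_j).
\]
The function $g_{ij}$ is continuous, decays exponentially at $\pm\infty$, and satisfies $g_{ij}(x)\ge C^{-1}\e^{-|x|}$. The central limit theorem gives $F_{ij}^{(n)}\ge C^{-1}\e^{-n\xi_{ij}-\sqrt n}$ for large $n$. This proves the first equality in (1). The second follows by applying the first to each pair.

In (2), the pairs with $\xi_{ij}>\xi$ do not contribute. For the others we use Stone's local limit theorem \cite{St}. With $V=e_{ij}''(s_{ij})$, it states that for each $h>0$, uniformly in $x$,
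\[
\sqrt{2\pi nV}\,\hat\mu_{ij}^{\ast n}([x,x+h[)=h\,\e^{-x^2/2nV}+o(1).
\]
Hence $\sqrt{2\pi nV}\int g_{ij}\,\d\hat\mu_{ij}^{\ast n}$ converges to
\[
\int g_{ij}(x)\,\d x=p_i^{s_{ij}}p_j^{s_{ji}}\int_0^\infty f_{ij}(t,1)\,t^{-1-s_{ij}}\,\d t=\theta_{ij}\,p_i^{s_{ij}}p_j^{s_{ji}}.\qedhere
\]
\end{proof}

\section{Testing the arrow of time}\label{sec-time}

Let $(\fM,\tau,\omega)$ be a $W^\ast$-dynamical system with a faithful normal state $\omega$, and let $\omega_t=\omega\circ\tau^t$. As in \cite[Section 7.3]{JOPS}, the full counting statistics is the probability measure $\d\mathbb P_t(\phi)=\d\mu_{\omega_{-t}|\omega}(t\phi)$. Set
\[
h(t)=\int\frac{\d\mathbb P_t(\phi)}{1+\e^{t\phi}}=H(\omega_{-t},\omega).
\]
Fix real numbers $\vartheta_1<\dots<\vartheta_r$ with smallest gap $g$. We ask at which of the instants $\vartheta_it$ the system is being observed, and put
\[
D_t=D(\omega_{\vartheta_1t},\dots,\omega_{\vartheta_rt}),\qquad H_t=\sum_{i<j}h\big((\vartheta_j-\vartheta_i)t\big).
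\]
Testing the arrow of time is the case $r=2$, $\vartheta_2=-\vartheta_1=1$.

\begin{theorem}\label{time}
\begin{enumerate}
\item[\rm(1)] For all $t>0$, $\binom r2^{-1}H_t\le D_t\le4(1-1/r)H_t$.
\item[\rm(2)] Suppose that $\chi=-\lim_{t\to\infty}t^{-1}\log h(t)$ exists and is finite. Then $\lim_{t\to\infty}t^{-1}\log D_t=-g\chi$.
\item[\rm(3)] If in addition $\limsup_{t\to\infty}t^{-1}\log Q_s(\omega_{-t},\omega)<-\chi$ for some $s\in\,]0,1[$, then $D_t=(1+O(\e^{-\delta t}))H_t$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $H$ and $Q_s$ are invariant under automorphisms, so $H(\omega_{\vartheta_it},\omega_{\vartheta_jt})=h((\vartheta_j-\vartheta_i)t)$, and similarly for $Q_s$. Part (1) is then Theorem \ref{bounds}. Since $h\le1$, we have $\chi\ge0$. Hence $H_t=\e^{-g\chi t+o(t)}$, which gives (2). In (3), every $Q_{ij}$ is $O(\e^{-g(\chi+\delta')t})$ for some $\delta'>0$, and Theorem \ref{second} applies.
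\end{proof}

\rem{1} Under the hypotheses of \cite[Section 7.4]{JOPS}, the limit in (2) exists and $\chi=-\inf_{s\in[0,1]}e(s)$, where $e$ is the limiting R\'enyi entropic functional. If $\mathbb P_t$ merely obeys a large deviation principle with a good rate function $I$, Varadhan's lemma gives $\chi=\inf_\phi(I(\phi)+\phi_+)$. Thus the link between counting statistics and hypothesis testing does not depend on the convexity of $I$ or on the differentiability of $e$.

\rem{2} The hypothesis of (3) asks that the inequality of Lemma \ref{overlap} (2) be strict on the exponential scale. When it holds, the counting statistics determines the error probability itself, and not only its exponent. We have not verified it for specific open systems.

\begin{thebibliography}{JOPS}\small
\bibitem[ACM]{ACM} K.~M.~R. Audenaert, J. Calsamiglia, R. Mu\~noz-Tapia, E. Bagan, Ll. Masanes, A. Ac\'\i n, F. Verstraete: Discriminating states: the quantum Chernoff bound. Phys. Rev. Lett. {\bf98}, 160501 (2007).
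\bibitem[AD]{AD} K.~M.~R. Audenaert, N. Datta: $\alpha$-$z$-R\'enyi relative entropies. J. Math. Phys. {\bf56}, 022202 (2015).
\bibitem[AM]{AM} K.~M.~R. Audenaert, M. Mosonyi: Upper bounds on the error probabilities and asymptotic error exponents in quantum multiple state discrimination. J. Math. Phys. {\bf55}, 102201 (2014).
\bibitem[BR]{BR} R.~R. Bahadur, R. Ranga Rao: On deviations of the sample mean. Ann. Math. Statist. {\bf31}, 1015 (1960).
\bibitem[CL]{CL} H.-C. Cheng, P.-C. Liu: Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics. arXiv:2606.06246.
\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni: \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.
\bibitem[FC]{FC} C.~A. Fuchs, C.~M. Caves: Mathematical techniques for quantum communication theory. Open Syst. Inf. Dyn. {\bf3}, 345 (1995).
\bibitem[Ga]{Ga} J. Gao: Quantum union bounds for sequential projective measurements. Phys. Rev. A {\bf92}, 052331 (2015).
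\bibitem[HN]{HN} M. Hayashi, H. Nagaoka: General formulas for capacity of classical-quantum channels. IEEE Trans. Inform. Theory {\bf49}, 1753 (2003).
\bibitem[Hi]{Hi} F. Hiai: \emph{Lectures on Selected Topics in von Neumann Algebras}. EMS Press, 2021.
\bibitem[JOPS]{JOPS} V. Jak\v si\'c, Y. Ogata, C.-A. Pillet, R. Seiringer: Quantum hypothesis testing and non-equilibrium statistical mechanics. Rev. Math. Phys. {\bf24}, 1230002 (2012).
\bibitem[Ko]{Ko} H. Kosaki: An inequality of Araki--Lieb--Thirring (von Neumann algebra case). Proc. Amer. Math. Soc. {\bf114}, 477 (1992).
\bibitem[LL]{LL} K.-Y. Lee, L. Lami: Sharp pairwise reduction for quantum hypothesis testing. arXiv:2609.28440.
\bibitem[Li]{Li} K. Li: Discriminating quantum states: the multiple Chernoff distance. Ann. Statist. {\bf44}, 1661 (2016).
\bibitem[NB]{NB} T. Nuradha, S. Bhalerao, C. Hirche, M.~M. Wilde, M. Xu: Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing. arXiv:2611.30038.
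\bibitem[NS]{NS} M. Nussbaum, A. Szko\l a: The Chernoff lower bound for symmetric quantum hypothesis testing. Ann. Statist. {\bf37}, 1040 (2009).
\bibitem[Og]{Og} Y. Ogata: A generalization of Powers--St\o rmer inequality. Lett. Math. Phys. {\bf97}, 339 (2011).
\bibitem[PT]{PT} G.~K. Pedersen, M. Takesaki: The Radon--Nikodym theorem for von Neumann algebras. Acta Math. {\bf130}, 53 (1973).
\bibitem[Sa]{Sa} S. Sakai: \emph{$C^\ast$-Algebras and $W^\ast$-Algebras}. Springer, 1971.
\bibitem[St]{St} C. Stone: A local limit theorem for nonlattice multi-dimensional distribution functions. Ann. Math. Statist. {\bf36}, 546 (1965).
\bibitem[Te]{Te} M. Terp: \emph{$L^p$ Spaces Associated with von Neumann Algebras}. Notes, University of Copenhagen, 1981.
\bibitem[Ty]{Ty} J. Tyson: Two-sided estimates of minimum-error distinguishability of mixed quantum states via generalized Holevo--Curlander bounds. J. Math. Phys. {\bf50}, 032106 (2009).
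\bibitem[YKL]{YKL} H.~P. Yuen, R.~S. Kennedy, M. Lax: Optimum testing of multiple hypotheses in quantum detection theory. IEEE Trans. Inform. Theory {\bf21}, 125 (1975).
\end{thebibliography}
\end{document}
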